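\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newcommand{\qq}{\mathbb Q}
\newcommand{\zz}{\mathbb Z}
\newcommand{\pp}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cV}{\mathcal V}
\newcommand{\Ot}{\widetilde{\mathrm O}{}^+}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Kod}{Kod}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\VSP}{VSP}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Moduli of pointed hyperk\"ahler manifolds]{The Kodaira dimension of moduli spaces of pointed hyperk\"ahler manifolds}
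\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute, for every $n$, the Kodaira dimension of the moduli space of $n$-pointed hyperk\"ahler manifolds in each of the six classical locally complete families, and in the infinite series attached to cubic and Gushel--Mukai fourfolds. This locates the transition points left open by Ma. Each space is uniruled or has Kodaira dimension $0$ or $20$. The upper bounds come from Lefschetz pencils of Fano varieties of $K3$ type and from pencils of canonical curves on the quintic del Pezzo surface.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\cM$ be a component of the moduli space of primitively polarized complex hyperk\"ahler manifolds $(X,h)$ of $K3^{[d]}$-type, with $d\geq2$. It has dimension $20$. We write $\cF_n$ for the coarse moduli space of tuples $(X,h,x_1,\dots,x_n)$ with $(X,h)\in\cM$ and $x_i\in X$. The general fibre of $\cF_n\to\cM$ has Kodaira dimension zero, so $\Kod(\cF_n)\leq20$. Ma \cite{Ma1} proved that equality holds for $n\gg0$. When $\cM$ is unirational, the Kodaira dimension therefore passes from $-\infty$ to $20$ as $n$ grows, and one wants to know where and how.

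Ma studied this question for $K3$ surfaces in \cite{Ma2}, and in \cite{Ma1} for the six families with classical projective models. These are the Fano varieties of lines on cubic fourfolds \cite{BD}, the Debarre--Voisin fourfolds \cite{DV}, the Lehn--Lehn--Sorger--van Straten eightfolds \cite{LLSS}, the varieties of sums of powers of cubic fourfolds \cite{IR}, the double EPW sextics \cite{OG} and the EPW cubes \cite{IKKR}. In this order, he showed that the $n$-th fibre power of the family is unirational for $n\leq 13,5,5,1,0,0$ and has nonnegative Kodaira dimension for $n\geq14,6,7,6,11,16$. By Kawamata's theorem \cite{Ka}, the Kodaira dimension is $20$ one step later. The transition point remained unknown for the last four families, and the Kodaira dimension at that point remained unknown for all six.

We call $\Delta=|\det(h^\perp)|$ the \emph{discriminant} of $\cM$, where $h^\perp\subset H^2(X,\zz)$. Our main result is the following.

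\begin{theorem}\label{main}
Suppose that $\cM$ has discriminant $\Delta=3$, $4$ or $11$, and set $w=28$, $22$ or $12$ respectively. Let $n\geq1$.
\begin{enumerate}
\item If $dn<w$, then $\cF_n$ is uniruled.
\item If $dn=w$, then $\Kod(\cF_n)=0$.
\item If $dn>w$, then $\Kod(\cF_n)=20$.
\end{enumerate}
\end{theorem}

This covers five of the six families. It also covers the infinite series of locally complete families obtained from cubic fourfolds \cite{BLMNPS} and from Gushel--Mukai fourfolds \cite{PPZ}, which have discriminants $3$ and $4$. The sixth family has discriminant $19$. Let $\cV_n$ be the moduli space of general cubic fourfolds together with $n$ presentations as a sum of ten cubes.

\begin{theorem}\label{vsp}
The space $\cV_n$ is unirational for $n\leq2$, is uniruled for $n=3$, and has Kodaira dimension $20$ for $n\geq4$. The same holds for $\cF_n$ when $d=2$ and $\Delta=19$.
\end{theorem}

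For the classical families the classification reads as follows.
\[
\begin{array}{l|cc|ccc}
 & d&\Delta&\text{uniruled}&\Kod=0&\Kod=20\\ \hline
\text{Fano varieties of lines}&2&3&n\leq13&n=14&n\geq15\\
\text{Debarre--Voisin fourfolds}&2&11&n\leq5&n=6&n\geq7\\
\text{LLSvS eightfolds}&4&3&n\leq6&n=7&n\geq8\\
\text{varieties of sums of powers}&2&19&n\leq3&\text{none}&n\geq4\\
\text{double EPW sextics}&2&4&n\leq10&n=11&n\geq12\\
\text{EPW cubes}&3&4&n\leq7&\text{none}&n\geq8
\end{array}
\]
In the third, fifth and sixth rows the general member has an involution, so $\cF_n$ is a quotient of the fibre power of a family. We compare the two in Section \ref{prelim}. The abruptness of the transition does not depend on the discriminant.

\begin{theorem}\label{jump}
For any $\cM$, if $\cF_n$ is not uniruled, then $\Kod(\cF_{n'})=20$ for all $n'>n$.
\end{theorem}

As in \cite{Ma1,Ma2}, we pass between pluricanonical forms and orthogonal modular forms. The lower bounds use quasi-pullbacks of the Borcherds form, following Gritsenko, Hulek and Sankaran \cite{GHS1}. For the upper bounds in Theorem \ref{main} we show that the relevant modular forms vanish along the mirrors of roots, and then count their zeros on Lefschetz pencils. Covering pencils were used to prove rigidity of the canonical divisor on moduli spaces of pointed curves by Farkas and Verra \cite{FV} and by Barros and Mullane \cite{BM}. Noether--Lefschetz numbers of the cubic and Debarre--Voisin pencils are studied in \cite{Ob}, and slopes of divisors on the moduli space of cubic fourfolds in \cite{BHK}. Theorem \ref{vsp} needs a different curve. We show that two general presentations of a cubic together form the base locus of a pencil of canonical curves on a quintic del Pezzo surface, and we move this pencil.

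Section \ref{prelim} fixes notation, and Section \ref{forms} compares pluricanonical and modular forms. In Section \ref{pencils} we compute the invariants of the Lefschetz pencils. Theorems \ref{main} and \ref{vsp} are proved in Sections \ref{proofmain} and \ref{sums}. In Section \ref{further} we prove Theorem \ref{jump} and list the spaces of Kodaira dimension zero given by Theorem \ref{main}.

\section{Preliminaries}\label{prelim}

By \cite[\S3]{GHS2}, the lattice $h^\perp$ is isomorphic to
\[
L=U^{\oplus2}\oplus E_8(-1)^{\oplus2}\oplus T(-1),
\]
where $T$ is an even positive definite lattice of rank two and determinant $\Delta$. For $\Delta=3,4,11,19$ there is only one such $T$, namely
\[
\begin{pmatrix}2&1\\1&2\end{pmatrix},\qquad
\begin{pmatrix}2&0\\0&2\end{pmatrix},\qquad
\begin{pmatrix}2&1\\1&6\end{pmatrix},\qquad
\begin{pmatrix}2&1\\1&10\end{pmatrix}.
\]
Let $\cD$ be a component of the period domain of $L$ and $\mathrm O^+(L)$ its stabilizer. Let $\Ot(L)\subset \mathrm O^+(L)$ be the subgroup acting trivially on $L^\vee/L$. A \emph{root} is a vector $\delta\in L$ with $\delta^2=-2$. Its reflection $s_\delta$ lies in $\Ot(L)$. We denote by $\cH\subset\cD$ the union of the mirrors $\delta^\perp$ of all roots.

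Let $\lambda$ be the tautological line bundle on $\cD$, with fibre $H^{2,0}$. A modular form of weight $k$ is a section of $\lambda^{k}$ which is invariant, up to a character of finite order, under the group in question. We have $\omega_\cD\cong\lambda^{20}$, equivariantly up to the character $\det$.

The polarized monodromy group $\mathrm{Mon}\subset\mathrm O^+(L)$ contains $\Ot(L)$, and the global Torelli theorem identifies $\cM$ with a Zariski open subset of $\mathrm{Mon}\backslash\cD$; see \cite[\S\S8--9]{Mar1}. We work slightly more generally. Fix a group
\[
\Ot(L)\subset\Gamma\subset\mathrm{Mon},
\]
and from now on include in the data parametrized by $\cF_n$ a $\Gamma$-orbit of markings, taken from a fixed component of the marked moduli space. The case $\Gamma=\mathrm{Mon}$ is that of the introduction. \emph{We prove Theorems \ref{main} and \ref{jump} for every such $\Gamma$.}

For the eightfolds of \cite{LLSS}, the primitive cohomology is identified in families with that of the cubic \cite{LPZ,BLMNPS}. Hence $\Gamma=\Ot(L)$ recovers the fibre powers over the moduli space of cubics considered in \cite{Ma1}. For double EPW sextics and EPW cubes we have $-1\in\Ot(L)$, and a family over an open part of the moduli space is determined only up to a quadratic twist. Here $\cF_n$ is the common quotient of the fibre powers of all the twists. Our lower bounds pass to each twist, while our upper bounds concern $\cF_n$ itself.

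Let $Y$ be the Baily--Borel compactification of $\Gamma\backslash\cD$, on which $\lambda$ is an ample $\qq$-line bundle. We choose smooth projective models $W_n$ of $\cF_n$ with morphisms
\[
\cdots\longrightarrow W_1\longrightarrow W_0\longrightarrow Y,
\]
and write $\lambda$ also for its pullbacks.

Automorphisms of a manifold of $K3^{[d]}$-type act faithfully on $H^2$. So the general fibre of $W_n\to Y$ is birational to $X^n$ if $-1\notin\Gamma$, and otherwise to $X^n/\iota$, where $\iota$ is an antisymplectic involution acting diagonally. For $n\geq1$ the fixed locus of $\iota$ has codimension $dn\geq2$. Thus $X^n/\iota$ has canonical singularities and torsion canonical class.

\begin{lemma}\label{perturb}
Let $f\colon W\to B$ be a surjective morphism with connected fibres from a smooth projective variety to a normal projective variety. Suppose that the general fibre is birational to a projective variety with canonical singularities and torsion canonical class. Let $A$ be ample on $B$. If $W$ is not uniruled, then $K_W+\eps f^*A$ is $\qq$-effective for every rational $\eps>0$.
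\end{lemma}

\begin{proof}
By \cite{BDPP}, $K_W$ is pseudo-effective. The general fibre has a good minimal model, so $W$ has a good minimal model $W'$ over $B$ by \cite[Thm.~2.12]{HX}. Thus $K_{W'}\sim_\qq f'^*D$, where $f'\colon W'\to B'$ is a morphism and $\pi\colon B'\to B$ is birational. The divisor $D$ is pseudo-effective, so $D+\eps\pi^*A$ is big and in particular $\qq$-effective. Since $W'$ is a minimal model over $B$, the sections of its multiples give sections of the multiples of $K_W+\eps f^*A$.
\end{proof}

\section{Pluricanonical forms and modular forms}\label{forms}

In this section $m$ denotes a sufficiently divisible positive integer. The first statement is a form of Fujita--Kawamata semipositivity. We give a direct proof.

\begin{proposition}\label{lower}
Let $0\leq j<n$ and let $g\colon W_n\to W_j$ be the projection. Then
\[
K_{W_n}-g^*K_{W_j}-d(n-j)\lambda
\]
is $\qq$-effective.
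\end{proposition}

\begin{proof}
A symplectic form $\sigma$ on $X$ gives the volume form $\sigma^d\boxtimes\dots\boxtimes\sigma^d$ on $X^{n-j}$. This defines a nonzero rational section $\tau$ of $m$ times the class in the statement. It has no poles along divisors dominating $W_j$, because the general fibre of $g$ is birational to $X^{n-j}$ or to the variety $X^n/\iota$, which has canonical singularities.

Let $E\subset W_n$ be a prime divisor with $g(E)\neq W_j$. Near a general point of $g(E)$ choose coordinates $t_1,\dots,t_s$ such that $t_1$ vanishes on $g(E)$, and a generator $G$ of $\lambda^{md(n-j)}$. Put $e=\ord_E(t_1)\geq1$ and $dt=dt_1\wedge\dots\wedge dt_s$. We must show that the $m$-canonical form $\eta=(dt)^m\,G\,\tau$ is regular along $E$.

By the Fujiki relation, $\int_X(\sigma\bar\sigma)^d$ is a constant times $\|\sigma\|^{2d}$, where $\|\cdot\|$ is the Hodge norm. Integrating first along the fibres over a small polydisc, we find for $\eps>0$
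\[
\int |t_1|^{2\eps-2}\,|\eta|^{2/m}=c\int|t_1|^{2\eps-2}\,\|G\|^{2/m}\,|dt|^2 .
\]
The function $\|G\|$ has at most logarithmic growth along the preimage of the boundary of $Y$ \cite{Mu}, so it is locally in $L^p$ for every finite $p$. By H\"older's inequality the right side is finite. Finiteness of the left side near a general point of $E$ gives
\[
\frac{\ord_E(\eta)}m+(\eps-1)e>-1 .
\]
Letting $\eps\to0$ we obtain $\ord_E(\eta)\geq m(e-1)\geq0$.
\end{proof}

\begin{proposition}\label{upper}
Let $n\geq1$ and let $\eps\geq0$ be rational. Then $H^0\big(W_n,m(K_{W_n}+\eps\lambda)\big)$ embeds in the space of modular forms for $\Gamma$ of weight $m(20+dn+\eps)$ that vanish to order at least $m$ along $\cH$.
\end{proposition}

\begin{proof}
Every $u\in\cD$ is the period of a marked pair $(X,h)$ in our component with $h$ nef and big. Indeed, the period map is surjective, and a class in the positive cone becomes nef after reflections in prime exceptional divisors and a change of birational model; see \cite[\S6]{Mar1} and \cite{HT}.

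Let $\cX\to U$ be the Kuranishi family of $(X,h)$, where $U$ is a neighbourhood of $u$ in $\cD$. Large multiples of $h$ are base point free and have no higher cohomology. They define a contraction $\cX\to\overline\cX$ onto a flat projective family over $U$, which is an isomorphism outside a proper analytic subset of $U$. The classifying map is therefore a generically finite meromorphic map
\[
\varphi\colon\cX^n_U=\cX\times_U\dots\times_U\cX\dashrightarrow W_n,
\]
and its composition with $W_n\to Y$ is holomorphic.

Let $s$ be a section of $m(K_{W_n}+\eps\lambda)$. Since $\cX^n_U$ is smooth, $\varphi^*s$ is holomorphic. The canonical bundle of $\cX_U^n$ is the pullback of $\lambda^{20+dn}$, and the fibres over $U$ are compact and connected. So $\varphi^*s$ is the pullback of a section of $\lambda^{m(20+dn+\eps)}$ on $U$. Over the locus of polarized periods these local sections are intrinsically defined. Hence they glue to a modular form $G$ for $\Gamma$, which determines $s$.

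Now let $u$ be a very general point of the mirror of a root $\delta$, so that $\mathrm{Pic}(X)_\qq$ is spanned by $h$ and $\delta$. A nonzero multiple of $\delta$ is stably prime exceptional \cite[Thm.~9.17]{Mar1}. So $s_\delta$ belongs to the group generated by reflections in prime exceptional divisors, for which the closed movable cone is a fundamental chamber \cite[\S6]{Mar1}. As $s_\delta$ fixes the nef class $h$, this class lies on a wall of the chamber. Thus $X\to\overline X$ contracts a prime divisor, whose class is proportional to $\delta$.

For such a contraction, $\mathrm{Def}(X)\to\mathrm{Def}(\overline X)$ is the quotient by the group generated by the reflections in the contracted divisors \cite{Mar2}. Consequently $\overline\cX$ is the pullback of a polarized family $\cX'$ over the manifold $U'=U/\langle s_\delta\rangle$. Since $s_\delta\in\Gamma$, the map $\varphi$ factors through $\cX^n_U\to(\cX')^n_{U'}$.

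Take a point of $X^n$ none of whose coordinates lies in the exceptional locus. Near it, $\cX^n_U\to(\cX')^n_{U'}$ is a double cover of manifolds, ramified along the preimage of $\delta^\perp$. The pullback of an $m$-canonical form vanishes to order at least $m$ along the ramification divisor. Hence $G$ vanishes to order at least $m$ along $\delta^\perp$.
\end{proof}

\section{Numerical invariants of three Lefschetz pencils}\label{pencils}

For $\Delta=3,4,11$ we consider the following smooth varieties $Z$ with a very ample line bundle $A$. In each case $\omega_Z\cong A^{-r}$, and $N$ is the number of singular members of a Lefschetz pencil in $|A|$.
\[
\begin{array}{c|c|c|c|c|c}
\Delta&Z&A&r&N&N/2r\\ \hline
3&\pp^5&\cO(3)&2&192&48\\
4&\Gr(2,5)\cap\pp^8&\cO(2)&2&168&42\\
11&\Gr(3,10)&\cO(1)&10&640&32
\end{array}
\]
In the first two rows we use $N=2e(V)-e(Z)-e(V\cap V')$, where $V,V'\in|A|$ are general and $e$ is the topological Euler characteristic. This gives $2\cdot27-6+144=192$ and $2\cdot28-8+120=168$. In the last row $N$ is the degree of the dual variety of $\Gr(3,10)$; see \cite{La,BS}. Observe that $N/2r=20+w$, with $w$ as in Theorem \ref{main}.

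The smooth members $V\in|A|$ are cubic fourfolds, Gushel--Mukai fourfolds and Debarre--Voisin twentyfolds. Their vanishing cohomology is the lattice $L(-1)$, it carries a Hodge structure of $K3$ type, and the period map to $\Ot(L)\backslash\cD$ is dominant. For these facts see \cite{Ha}, \cite{DIM} and \cite{DV,BS} respectively. The local monodromy at a nodal member is the reflection in a root of $L$.

Let $\Omega$ be a generator of $H^0(Z,\omega_Z\otimes A^r)$. For every smooth $V=\{F=0\}$, the line $\lambda$ of this Hodge structure is spanned by
\begin{equation}\label{residue}
\Res(\Omega/F^r).
\end{equation}
For $\Gr(3,10)$ this is shown in \cite[\S1]{DV}. In the other two cases, $\mathrm{Gr}^4_FH^5(Z\setminus V)$ is the first hypercohomology of the complex $\Omega^4_Z(V)\to\omega_Z(2V)|_V$. The class of $\Omega/F^2$ in this group is nonzero because $H^0(\Omega_Z^4(V))=H^0(T_Z\otimes A^{-1})=0$. The residue map is injective because $H^5(Z)=0$.

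Choose a general pencil in $|A|$, and let $B\to\pp^1$ be the double cover branched at its $N$ singular members. The local monodromies become trivial on $B$, so the variation of Hodge structure extends over all of $B$. At a ramification point the period is fixed by the corresponding reflection, and therefore lies on $\cH$.

\begin{lemma}\label{degree}
We have $\deg_B\lambda\leq2r$.
\end{lemma}

\begin{proof}
The residue \eqref{residue} is homogeneous of degree $-r$ in $F$. It therefore identifies $\cO(r)$ with $\lambda$ over the locus of smooth members of $|A|$. This identification is meromorphic on $B$. The discriminant is irreducible and the pencil is general, so it has the same order $\nu\in\zz$ at all ramification points. Hence
\[
\deg_B\lambda=2r+N\nu .
\]

On the other hand, the Arakelov inequality gives $\deg_B\lambda\leq\deg\omega_B=N-4$. We recall the reason. If the square $\lambda\to\lambda^{-1}\otimes\omega_B^2$ of the Higgs field is nonzero, the inequality is immediate. Otherwise $\lambda$ generates a Higgs subsheaf isomorphic to $\lambda$ or to $\lambda\oplus(\lambda\otimes\omega_B^{-1})$, and this subsheaf has degree at most zero \cite{Si}. It follows that $\nu\leq0$.
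\end{proof}

\begin{proposition}\label{slope}
Let $\Delta\in\{3,4,11\}$, and let $G\neq0$ be a modular form of weight $k$ for $\Ot(L)$ that vanishes to order at least $m$ along $\cH$. Then $k\geq m(20+w)$. Any two such forms of weight $k=m(20+w)$ are proportional.
\end{proposition}

\begin{proof}
After taking powers we may assume that the characters are trivial. The period map is dominant, so $G$ pulls back to a nonzero section of $\lambda^k$ on $B$. This section vanishes to order at least $m$ at each of the $N$ ramification points. By Lemma \ref{degree},
\[
mN\leq k\deg_B\lambda\leq 2rk ,
\]
which is the first assertion.

Suppose that $G_1$ and $G_2$ have weight $m(20+w)$ and are not proportional. Then $G_1/G_2$ is nonconstant on a general pencil. So some linear combination of $G_1$ and $G_2$ vanishes at a smooth member of the pencil without vanishing identically on $B$. It has more than $mN=2rk$ zeros on $B$, a contradiction.
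\end{proof}

\section{The Kodaira dimension in discriminants $3$, $4$ and $11$}\label{proofmain}

We treat $\Delta=19$ at the same time, and put $w=7$ in that case. We use two results of Gritsenko, Hulek and Sankaran.

\smallskip
\noindent(a) Let $L\subset II_{2,26}$ be a primitive embedding such that $L^\perp$ contains $2p>0$ roots. The quasi-pullback $\Phi$ of the Borcherds form $\Phi_{12}$ is a nonzero cusp form of weight $12+p$ and character $\det$ for $\Ot(L)$. It vanishes on $\cD\cap\rho^\perp$ for every root $\rho\in II_{2,26}$ not contained in $L^\perp$. See \cite[\S8]{GHS3}.

\smallskip
\noindent(b) Let $\overline\Gamma=\langle\Gamma,-1\rangle$. There is a projective toroidal compactification $Y'$ of $\overline\Gamma\backslash\cD$ with canonical singularities and no branch divisors in the boundary. Thus
\[
K_{Y'}\sim_\qq20\lambda-\tfrac12R-\partial,
\]
where $\partial$ is the boundary and $R$ is the image of the mirrors of the reflections in $\overline\Gamma$. See \cite[\S2]{GHS1}, completed by \cite[App.~A]{Ma3} and \cite{Ma4}.

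\begin{proposition}\label{borcherds}
For $\Delta\in\{3,4,11,19\}$, the class $K_{W_0}+w\lambda$ is $\qq$-effective.
\end{proposition}

\begin{proof}
Fix a root $\alpha\in E_8$. Let $\varpi_i$ be the fundamental weights of $\alpha^\perp=E_7$, in Bourbaki's numbering. Define $v\in E_7^\vee$ by the following table.
\[
\begin{array}{c|c|c|c|c}
\Delta&v&v^2&\text{roots of $E_7$ orthogonal to $v$}&12+p\\ \hline
3&\varpi_7&3/2&E_6&48\\
4&\varpi_1&2&D_6&42\\
11&\varpi_1+\varpi_7&11/2&D_5&32\\
19&\varpi_1+\varpi_2&19/2&A_5&27
\end{array}
\]
We realize $T\subset E_8$ as $\langle\alpha,v\rangle$ if $\Delta=4$, and as $\langle\alpha,\frac12\alpha+v\rangle$ otherwise. The discriminant form of $T$ is anisotropic, so the embedding is primitive. It induces an embedding $L\subset U^{\oplus2}\oplus E_8(-1)^{\oplus3}=II_{2,26}$, and (a) gives a cusp form $\Phi$ of weight $20+w$.

The form $\Phi$ is modular for all of $\mathrm O^+(L)$. If $\Delta$ is prime, this holds because $\mathrm O^+(L)=\pm\Ot(L)$. If $\Delta=4$, it follows from the uniqueness in Proposition \ref{slope}, since $\Ot(L)$ is normal and $\Phi$ vanishes on $\cH$.

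We claim that $\Phi$ vanishes on the mirror of every reflection in $\mathrm O^+(L)$. Let $x\in L$ be a primitive vector defining such a reflection, with $x^2\neq-2$. Then $x^2$ divides $2\,\mathrm{div}(x)$, and $\mathrm{div}(x)$ divides the exponent of $L^\vee/L$. So $x^*=x/\mathrm{div}(x)\in L^\vee$ has square $-2/\Delta$ if $\Delta$ is prime, and square $-1$ if $\Delta=4$.

If $\Delta$ is prime, let $\rho$ be a simple root of $E_7$ with $(\rho,v)=1$. If $\Delta=4$, let $\rho$ be a root of $E_8$ with $(\rho,\alpha)=(\rho,v)=1$. View $\rho$ in $II_{2,26}$ and write $\rho=y+\rho'$, with $y\in L^\vee$ and $\rho'$ orthogonal to $L$. In both cases $y^2=(x^*)^2$. The value of the discriminant form determines this class in $L^\vee/L$ up to sign, so $y\equiv\pm x^*$ modulo $L$. Hence $\pm x^*+\rho'$ is a root of $II_{2,26}$, and the claim follows from (a).

Since the discriminant form is anisotropic, every primitive isotropic vector of $L$ has divisibility one. The integral translations at each cusp are therefore Eichler transvections by vectors of $L$. They lie in $\Ot(L)$ and have determinant one, so they fix $\Phi$. Being a cusp form, $\Phi$ then vanishes to order at least one along $\partial$.

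Altogether $(20+w)\lambda-\frac12R-\partial\sim_\qq K_{Y'}+w\lambda$ is $\qq$-effective. As $Y'$ has canonical singularities, the same holds on $W_0$.
\end{proof}

\begin{corollary}\label{cor}
Let $\Delta\in\{3,4,11,19\}$. If $dn=w$, then $\Kod(\cF_n)\geq0$. If $dn>w$, then $\Kod(\cF_n)=20$.
\end{corollary}

\begin{proof}
By Propositions \ref{lower} and \ref{borcherds}, the class $K_{W_n}-(dn-w)\lambda$ is $\qq$-effective. The class $\lambda$ has Iitaka dimension $20$, and $\Kod(\cF_n)\leq20$ by easy addition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (3) is contained in Corollary \ref{cor}.

Let $dn=w$. By Propositions \ref{upper} and \ref{slope}, $h^0(W_n,mK_{W_n})\leq1$ for all sufficiently divisible $m$. Together with Corollary \ref{cor}, this proves (2).

Let $dn<w$, and suppose that $\cF_n$ is not uniruled. By Lemma \ref{perturb}, some multiple $m(K_{W_n}+\frac12\lambda)$ has a nonzero section. Proposition \ref{upper} turns it into a nonzero modular form of weight
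\[
m\left(20+dn+\tfrac12\right)<m(20+w)
\]
vanishing to order at least $m$ along $\cH$. This contradicts Proposition \ref{slope} and proves (1).
\end{proof}

\section{The Kodaira dimension for varieties of sums of powers}\label{sums}

Let $\pp^5$ be the space of linear forms in six variables and $\pp^{55}$ the space of cubic forms. For $F\in\pp^{55}$, the variety $\VSP(F)$ is the closure in the Hilbert scheme of the locus of sets $\{[\ell_1],\dots,[\ell_{10}]\}\subset\pp^5$ with $F\in\langle\ell_1^3,\dots,\ell_{10}^3\rangle$. For general $F$ it is a hyperk\"ahler fourfold of $K3^{[2]}$-type with a polarization of square $38$ and divisibility $2$, hence of discriminant $19$. The resulting map from the moduli space of cubic fourfolds to $\cM$ is dominant and generically finite. See \cite{IR,RV} and the account in \cite{Ma1}.

Thus $\cV_n$ is the $n$-th fibre power of this family over an open part of $\pp^{55}/\mathrm{PGL}_6$. It has dimension $20+4n$, and $\cV_n\dashrightarrow\cF_n$ is dominant and generically finite.

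Let $S\subset\pp^5$ be a smooth quintic del Pezzo surface, so that $\omega_S=\cO_S(-1)$ and $h^0(\cO_S(2))=16$. Let $P=\langle q_1,q_2\rangle\subset H^0(\cO_S(2))$ be a pencil whose base locus $Z$ consists of $20$ distinct points. For $p\in Z$ consider the Jacobian
\[
J_p=(dq_1\wedge dq_2)(p)\in\big(\omega_S\otimes\cO_S(4)\big)_p=\cO(3)_p .
\]
It is nonzero. Choosing a representative $\ell_p$ of $p$ makes $J_p$ a number. The residue theorem on $S$ gives $\sum_{p\in Z}C(\ell_p)/J_p=0$ for every $C\in H^0(\pp^5,\cO(3))$, that is, $\sum_{p\in Z}\ell_p^3/J_p=0$. A partition $Z=Z_1\sqcup Z_2$ into two sets of ten points therefore gives a cubic with two presentations,
\begin{equation}\label{two}
F=\sum_{p\in Z_1}\frac{\ell_p^3}{J_p}=-\sum_{p\in Z_2}\frac{\ell_p^3}{J_p}.
\end{equation}

\begin{proposition}\label{delpezzo}
The map $(S,P,Z_1)\mapsto(F,Z_1,Z_2)$ induces a birational map from the space of such triples modulo $\mathrm{PGL}_6$ to $\cV_2$.
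\end{proposition}

\begin{proof}
The monodromy on the base points of a general pencil is the full symmetric group. So the triples form an irreducible variety, of dimension $35+28=63$, and exchanging $Z_1$ and $Z_2$ preserves it. By uniform position, $Z_1$ imposes independent conditions on $|\cO_S(2)|$. For fixed $S$ and $Z_1$, the pencil thus moves in a Grassmannian $\Gr(2,6)$, of dimension $8$. It follows that $Z_1$ is a general set of ten points of $S$. A quintic del Pezzo surface passes through eleven general points of $\pp^5$ \cite{LP}. Hence, for a general triple, each of $Z_1$ and $Z_2$ is a general set of ten points of $\pp^5$.

Let $I$ be the variety of pairs $(F,Z')$, where $Z'$ is a set of ten points such that no cubic hypersurface is singular at all of them, and $F$ is a combination of the corresponding cubes with nonzero coefficients. A general $Z'$ satisfies this condition \cite{AH}. By Terracini's lemma, $I\to\pp^{55}$ is smooth of relative dimension $4$. Its general fibre is open in $\VSP(F)$. So $I\times_{\pp^{55}}I$ is irreducible of dimension $63$, and its quotient by $\mathrm{PGL}_6$ is birational to $\cV_2$. By \eqref{two}, a general triple maps to this fibre product.

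It remains to see that $Z$ determines $S$ and $P$. The minimal free resolution of $Z$ is the tensor product of the Pfaffian resolution of $S$ with the Koszul complex of two quadrics. So the linear syzygies among the seven quadrics through $Z$ involve precisely the five-dimensional space of quadrics through $S$. This recovers $S$, and then $P$.
\end{proof}

The next lemma detects the uniruledness of $\cV_3$ on $\cV_2$.

\begin{lemma}\label{square}
Let $g\colon V_2\to V_1$ be a morphism of smooth projective varieties which is birational to a projection $\cV_2\to\cV_1$. If $\cV_3$ is not uniruled, then $2K_{V_2}-g^*K_{V_1}$ is pseudo-effective.
\end{lemma}

\begin{proof}
Let $V_3$ be a resolution of the main component of $V_2\times_{V_1}V_2$. It is birational to $\cV_3$. Let $A$ be ample on $V_1$ and let $\eps>0$ be rational. By Lemma \ref{perturb} there is a nonzero section $s$ of $m(K_{V_3}+\eps A)$ for some $m$. Let $\Omega$ be a rational relative $4$-form for $g$ that generates the holomorphic $4$-forms on the generic fibre. Then
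\[
s=\beta\otimes(\Omega^m\boxtimes\Omega^m)
\]
for a rational section $\beta$ of $m(K_{V_1}+\eps A)$. We claim that the rational section
\[
s'=g^*\beta\otimes\Omega^{2m}\quad\text{of}\quad m\big(2K_{V_2}-g^*K_{V_1}+\eps g^*A\big)
\]
is regular. The lemma then follows by letting $\eps\to0$.

The claim is clear along divisors dominating $V_1$. Let $E\subset V_2$ be any other prime divisor. There is a smooth birational model $V_1'\to V_1$ on which $E$ dominates a divisor. Since $K_{V_1'/V_1}$ is effective, it is enough to prove regularity at the generic point of $E$ with $V_1'$ in place of $V_1$.

Near a general point of $E$ there are coordinates $(x,z,y)$, with $z$ and $y$ tuples, in which $E=\{x=0\}$ and $g(x,z,y)=(t,z)=(x^e,z)$. Trivialize $A$ and write $\beta=a(t,z)(dt\wedge dz)^m$ and $\Omega=b(x,z,y)\,dy$. The map
\[
(x,z,y,y')\longmapsto\big((x,z,y),(x,z,y')\big)
\]
lifts to a generically finite meromorphic map to $V_3$. The pullback of $s$ is therefore holomorphic. It equals
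\[
a\,(ex^{e-1})^m\,b(x,z,y)^m\,b(x,z,y')^m\,(dx\wedge dz\wedge dy\wedge dy')^m ,
\]
so $\ord_E(a)+m(e-1)+2m\ord_E(b)\geq0$. As a section of $\omega_{V_2/V_1'}$, the form $\Omega$ has order $\ord_E(b)+e-1$ along $E$. Hence
\[
\ord_E(s')=\ord_E(a)+2m(e-1)+2m\ord_E(b)\geq0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{vsp}]
For $n\geq4$ we have $2n>7$, so $\Kod(\cF_n)=20$ by Corollary \ref{cor}. Since $\cV_n\dashrightarrow\cF_n$ is dominant and generically finite, easy addition gives $\Kod(\cV_n)=20$ as well. For the same reason it suffices to prove the remaining assertions for $\cV_n$.

All smooth quintic del Pezzo surfaces in $\pp^5$ are projectively equivalent. By Proposition \ref{delpezzo}, $\cV_2$ is thus dominated by a $\Gr(2,6)$-bundle over an open subset of $S^{10}$. So $\cV_2$ and $\cV_1$ are unirational.

For $n=3$ we choose particular birational models. A general set $Z_1$ of ten points has trivial stabilizer in $\mathrm{PGL}_6$. We parametrize the cubics in the span of the cubes of its points by
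\[
(J_p)_{p\in Z_1}\longmapsto\sum_{p\in Z_1}\ell_p^3/J_p .
\]
This makes $\cV_1$ birational to a smooth fibration over an open part of the space of sets $Z_1$ modulo $\mathrm{PGL}_6$, whose fibre is the space $\pp^9$ with homogeneous coordinates $J_p$. Similarly, $\cV_2$ is birational to a smooth fibration with fibre $\Gr(2,6)$ over an open part of the $20$-dimensional space of pairs $(S,Z_1)$ modulo $\mathrm{PGL}_6$.

By \eqref{two}, the projection $\cV_2\dashrightarrow\cV_1$ is given on fibres by
\[
\Gr(2,6)\dashrightarrow\pp^9,\qquad q_1\wedge q_2\longmapsto\big((dq_1\wedge dq_2)(p)\big)_{p\in Z_1}.
\]
These ten functions are linear in the Pl\"ucker coordinates. They are not all proportional, since otherwise the image of $\cV_2$ would have dimension at most $20<\dim\cV_1$. Their common zero locus therefore has codimension at least two.

A general line $C$ in a general fibre $\Gr(2,6)$ misses this locus and maps isomorphically onto a line in $\pp^9$. Compactify both fibrations and resolve the map without changing it where it is already defined. We obtain $g\colon V_2\to V_1$ as in Lemma \ref{square}. The curves $C$ cover a dense subset of $V_2$ and satisfy
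\[
K_{V_2}\cdot C=-6,\qquad g^*K_{V_1}\cdot C=-10,\qquad(2K_{V_2}-g^*K_{V_1})\cdot C=-2 .
\]
So $2K_{V_2}-g^*K_{V_1}$ is not pseudo-effective, and $\cV_3$ is uniruled by Lemma \ref{square}.
\end{proof}

\section{Further applications}\label{further}

\subsection{The transition in arbitrary discriminant}

\begin{proof}[Proof of Theorem \ref{jump}]
If $\cF_n$ is not uniruled, then $K_{W_n}+\lambda$ is $\qq$-effective by Lemma \ref{perturb}. By Proposition \ref{lower}, so is
\[
K_{W_{n'}}-\big(d(n'-n)-1\big)\lambda .
\]
Since $d(n'-n)-1>0$, we get $\Kod(\cF_{n'})\geq20$. The opposite inequality is easy addition.
\end{proof}

\subsection{Spaces of Kodaira dimension zero}

\begin{corollary}
For $\Delta\in\{3,4,11\}$, the spaces $\cF_n$ of Kodaira dimension zero occur exactly for the following pairs $(d,n)$:
\[
\begin{array}{ll}
\Delta=3:&(2,14),\ (4,7),\ (14,2);\\
\Delta=4:&(2,11),\ (11,2);\\
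\Delta=11:&(2,6),\ (4,3),\ (6,2),\ (12,1).
\end{array}
\]
\end{corollary}

\begin{proof}
The lattice of $K3^{[d]}$-type is the orthogonal complement of a primitive vector $v$ of square $2d-2$ in the Mukai lattice $U^{\oplus4}\oplus E_8(-1)^{\oplus2}$. For a polarization $h$ of discriminant $\Delta$, the saturation of $\langle v,h\rangle$ is even and positive definite of determinant $\Delta$, so it is isomorphic to $T$. Conversely, embed $T$ primitively in the Mukai lattice. By the surjectivity of the period map, a primitive vector $v\in T$ of square $2d-2$ and a generator $h$ of $v^\perp\cap T$ give a nonempty moduli space of discriminant $\Delta$.

By Theorem \ref{main}, we therefore need the divisors $d\geq2$ of $28$, $22$ and $12$ for which $d-1$ is primitively represented by $x^2+xy+y^2$, $x^2+y^2$ and $x^2+xy+3y^2$ respectively. These are the values listed.
\end{proof}

\begin{thebibliography}{BLMNPS}

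\bibitem[AH]{AH} J. Alexander and A. Hirschowitz, \emph{Polynomial interpolation in several variables}, J. Algebraic Geom. 4 (1995).

\bibitem[BHK]{BHK} I. Barros, S. He and P. Kiefer, \emph{Finite generation of Noether--Lefschetz divisors and the slope of the moduli space of cubic fourfolds}, arXiv:2602.08463.

\bibitem[BM]{BM} I. Barros and S. Mullane, \emph{Two moduli spaces of Calabi--Yau type}, Int. Math. Res. Not. (2021).

\bibitem[BLMNPS]{BLMNPS} A. Bayer, M. Lahoz, E. Macr\`i, H. Nuer, A. Perry and P. Stellari, \emph{Stability conditions in families}, Publ. Math. IH\'ES 133 (2021).

\bibitem[BD]{BD} A. Beauville and R. Donagi, \emph{La vari\'et\'e des droites d'une hypersurface cubique de dimension $4$}, C. R. Acad. Sci. Paris 301 (1985).

\bibitem[BS]{BS} V. Benedetti and J. Song, \emph{Divisors in the moduli space of Debarre--Voisin varieties}, arXiv:2106.06859.

\bibitem[BDPP]{BDPP} S. Boucksom, J.-P. Demailly, M. P\u{a}un and T. Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. 22 (2013).

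\bibitem[DIM]{DIM} O. Debarre, A. Iliev and L. Manivel, \emph{Special prime Fano fourfolds of degree $10$ and index $2$}, in Recent advances in algebraic geometry, Cambridge Univ. Press, 2015.

\bibitem[DV]{DV} O. Debarre and C. Voisin, \emph{Hyper-K\"ahler fourfolds and Grassmann geometry}, J. Reine Angew. Math. 649 (2010).

\bibitem[FV]{FV} G. Farkas and A. Verra, \emph{The classification of universal Jacobians over the moduli space of curves}, Comment. Math. Helv. 88 (2013).

\bibitem[GHS1]{GHS1} V. Gritsenko, K. Hulek and G. K. Sankaran, \emph{The Kodaira dimension of the moduli of $K3$ surfaces}, Invent. Math. 169 (2007).

\bibitem[GHS2]{GHS2} V. Gritsenko, K. Hulek and G. K. Sankaran, \emph{Moduli spaces of irreducible symplectic manifolds}, Compos. Math. 146 (2010).

\bibitem[GHS3]{GHS3} V. Gritsenko, K. Hulek and G. K. Sankaran, \emph{Moduli of $K3$ surfaces and irreducible symplectic manifolds}, in Handbook of moduli, Vol. I, Int. Press, 2013.

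\bibitem[HX]{HX} C. Hacon and C. Xu, \emph{Existence of log canonical closures}, Invent. Math. 192 (2013).

\bibitem[Ha]{Ha} B. Hassett, \emph{Special cubic fourfolds}, Compos. Math. 120 (2000).

\bibitem[HT]{HT} B. Hassett and Y. Tschinkel, \emph{Moving and ample cones of holomorphic symplectic fourfolds}, Geom. Funct. Anal. 19 (2009).

\bibitem[IKKR]{IKKR} A. Iliev, G. Kapustka, M. Kapustka and K. Ranestad, \emph{EPW cubes}, J. Reine Angew. Math. 748 (2019).

\bibitem[IR]{IR} A. Iliev and K. Ranestad, \emph{$K3$ surfaces of genus $8$ and varieties of sums of powers of cubic fourfolds}, Trans. Amer. Math. Soc. 353 (2001); Addendum, C. R. Acad. Bulgare Sci. 60 (2007).

\bibitem[Ka]{Ka} Y. Kawamata, \emph{Minimal models and the Kodaira dimension of algebraic fiber spaces}, J. Reine Angew. Math. 363 (1985).

\bibitem[LP]{LP} A. Landesman and A. Patel, \emph{Interpolation problems: del Pezzo surfaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 19 (2019).

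\bibitem[La]{La} A. Lascoux, \emph{Degree of the dual of a Grassmann variety}, Comm. Algebra 9 (1981).

\bibitem[LLSS]{LLSS} C. Lehn, M. Lehn, C. Sorger and D. van Straten, \emph{Twisted cubics on cubic fourfolds}, J. Reine Angew. Math. 731 (2017).

\bibitem[LPZ]{LPZ} C. Li, L. Pertusi and X. Zhao, \emph{Twisted cubics on cubic fourfolds and stability conditions}, Algebr. Geom. 10 (2023).

\bibitem[Ma1]{Ma1} S. Ma, \emph{Kodaira dimension of universal holomorphic symplectic varieties}, J. Inst. Math. Jussieu 21 (2022).

\bibitem[Ma2]{Ma2} S. Ma, \emph{Mukai models and Borcherds products}, Amer. J. Math. 146 (2024).

\bibitem[Ma3]{Ma3} S. Ma, \emph{On the Kodaira dimension of orthogonal modular varieties}, Invent. Math. 212 (2018).

\bibitem[Ma4]{Ma4} S. Ma, \emph{Irregular cusps of orthogonal modular varieties}, arXiv:2101.02950.

\bibitem[Mar1]{Mar1} E. Markman, \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, in Complex and differential geometry, Springer Proc. Math. 8, 2011.

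\bibitem[Mar2]{Mar2} E. Markman, \emph{Modular Galois covers associated to symplectic resolutions of singularities}, J. Reine Angew. Math. 644 (2010).

\bibitem[Mu]{Mu} D. Mumford, \emph{Hirzebruch's proportionality theorem in the non-compact case}, Invent. Math. 42 (1977).

\bibitem[Ob]{Ob} G. Oberdieck, \emph{Gromov--Witten theory and Noether--Lefschetz theory for holomorphic-symplectic varieties}, Forum Math. Sigma 10 (2022).

\bibitem[OG]{OG} K. O'Grady, \emph{Irreducible symplectic $4$-folds and Eisenbud--Popescu--Walter sextics}, Duke Math. J. 134 (2006).

\bibitem[PPZ]{PPZ} A. Perry, L. Pertusi and X. Zhao, \emph{Stability conditions and moduli spaces for Kuznetsov components of Gushel--Mukai varieties}, Geom. Topol. 26 (2022).

\bibitem[RV]{RV} K. Ranestad and C. Voisin, \emph{Variety of power sums and divisors in the moduli space of cubic fourfolds}, Doc. Math. 22 (2017).

\bibitem[Si]{Si} C. Simpson, \emph{Higgs bundles and local systems}, Publ. Math. IH\'ES 75 (1992).

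\end{thebibliography}

\end{document}
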